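\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\ul\underline
\let\wh\widehat
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}

\title[The Variational Principle Out of Equilibrium]{A Short Proof of the Variational Principle for the Pressure Out of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the variational principle of Ben Ovadia, Brown, and Rodriguez-Hertz for the {\em pressure out of equilibrium}, including the existence of a maximizer. The maximizer is identified by one application of Jensen's inequality to normalized potentials, and no entropy has to be passed to a weak-$*$ limit. We also give a direct martingale proof of their Azuma inequality for Gibbs processes.
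\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The free energy of a lattice system can be computed from the growth of its partition functions, or by balancing energy against entropy over all steady states. The variational principle (\cite{Ruelle,Walters}) says that the two answers agree: for a continuous potential $\phi$ on a compact topological Markov shift $(\Sigma,T)$,
$$P(\phi)=\max\Big\{h_\nu(T)+\int\phi\,d\nu:\ \nu\text{ is a }T\text{-invariant probability}\Big\}.$$

In \cite{BOBRH}, Ben Ovadia, Brown, and Rodriguez-Hertz let the potential depend on the state of a second system, which is driven by the shift. Their model is a skew-product $\wh F(\omega,t)=(T\omega,F_\omega(t))$ on $\Sigma\times X$ with a potential $\wh\phi(\omega,t)$. The growth rate of the partition functions, maximized over the initial state $t$, is the {\em pressure out of equilibrium} (POE). Their main result, \cite[Theorem~6.7]{BOBRH}, assumes that $F_\omega$ depends only on $(\omega_i)_{i\leq0}$, together with a bounded distortion condition called $\wh\phi$-holonomies. It states that
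\begin{equation}\label{mainEq}
\wh P(\wh\phi)=\max\Big\{\wh h_{\wh\eta}(\wh F)+\int\wh\phi\,d\wh\eta:\ \wh\eta\text{ is an }\wh F\text{-invariant probability}\Big\},
\end{equation}
where $\wh h_{\wh\eta}(\wh F)$ is the entropy along the unstable leaves of the base.

The difficult half of \eqref{mainEq} is to show that a weak-$*$ limit of weighted orbit measures has enough entropy, since conditional measures on leaves need not converge. In \cite{BOBRH} the orbit measures are lifted to measures on a space of measured leaves. The entropies of the leaves are computed by telescoping ratios of partition functions, and the limit of the lifts is disintegrated and brought back to $\Sigma\times X$ by concavity.

In \cite{BO}, Ben Ovadia gives a second proof, as an application of an operator theory. That theory involves a cohomological reduction of the potential, a semi-Ruelle operator, and conformal measures constructed from its resolvent.

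Related variational principles were proved by Hu, Wu, and Zhu for the unstable pressure of partially hyperbolic diffeomorphisms (\cite{HWZ}), and in \cite{WZ,LWZ} for preimage entropy and pressure. The latter setting is close to ours, since $\wh F^{-1}$ induces a non-invertible map on the space of leaves.

In this paper we prove \eqref{mainEq} without computing the entropy of any approximating measure. Let $e^{g}$ be the probability which some continuous rule assigns to the letter $\omega_0$, given the past and the fiber point. Along one leaf, the probabilities which the rule assigns to the words of length $n$ add up to at most $1$. By Jensen's inequality, the limit $\wh\nu$ of the weighted orbit measures then satisfies
\begin{equation}\label{testEq}
\wh P(\wh\phi)\leq\int(\wh\phi-g)\,d\wh\nu.
\end{equation}
Passing to the limit is immediate here, because the integrand is continuous. Only afterwards do we choose the rule, close to the true conditional probabilities of $\wh\nu$. This turns $-\int g\,d\wh\nu$ into the entropy (Theorem \ref{VP}).

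Besides Jensen's inequality and weak-$*$ compactness, the proof uses the chain rule for conditional entropy and the density of continuous functions in $L^1$. It uses no result of \cite{BOBRH,BO}, and H\"older continuity can be replaced by continuity.

The ingredients are not new. The weighted orbit measures are those of Misiurewicz (\cite{Mis}), placed on a leaf as in \cite{BOBRH}, and the easy half of \eqref{mainEq} is the usual argument, also used there. Testing against multiplicative functionals of mass at most $1$ is the idea behind the large deviation upper bound of Donsker and Varadhan (\cite{DV}). The description of entropy through normalized potentials appears in the work of Mengue and Oliveira (\cite{MO}) and of Lopes and Mengue (\cite[\S4]{LM}). In \cite{CO,BCMV}, equilibrium states are obtained for entropies which are defined by duality. Our contribution is to combine these ideas so that neither the measured leaves nor the operator theory is needed.

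The application given in \cite{BOBRH} is an Azuma inequality for Gibbs processes which expand on average. In \S\ref{GibbsSect} we prove it with explicit constants, and independently of \eqref{mainEq}. We use the classical estimate of Azuma and Hoeffding (\cite{Azuma,Hoeffding}), after a martingale approximation in the manner of Gordin (\cite{Gordin}).

\section{Pressure Out of Equilibrium and Leaves}\label{POESect}

\noindent\textbf{Setup:}
\begin{enumerate}
\item $(\Sigma,T)$ is a two-sided topological Markov shift on $N<\infty$ letters. As in \cite{BOBRH}, it is topologically transitive: any letter can be joined to any other by an admissible word.
\item $X$ is a compact metric space, $\wh F(\omega,t)=(T\omega,F_\omega(t))$ is continuous on $\Sigma\times X$, and each $F_\omega$ is a homeomorphism of $X$. We write $\wh F^k(\omega,t)=(T^k\omega,F^k_\omega(t))$.
\item $\wh\phi\in C(\Sigma\times X)$. For any function $g$ on $\Sigma\times X$, we set $g^{(n)}:=\sum_{k=0}^{n-1}g\circ\wh F^k$.
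\item For an admissible word $\ul w$ of length $n$, the {\em $n$-cylinder} $[\ul w]$ is the set where $(\omega_0,\ldots,\omega_{n-1})=\ul w$, either in $\Sigma$ or in $\Sigma\times X$. The partition of $\Sigma\times X$ into $n$-cylinders is denoted by $\wh{\mathcal C}_n$.
\item $\Sigma^-$ is the space of pasts $\omega^-:=(\omega_i)_{i\leq-1}$. For $z=(\omega,t)$ we set $z^-:=(\omega^-,t)$. The {\em leaf} of $y\in\Sigma^-\times X$ is $V(y):=\{z:z^-=y\}$.
\end{enumerate}

\begin{definition}[POE, {\cite[Definition~2.1]{BOBRH}}]
Fix a letter $a$, and set
\begin{align*}
\wh Z_n(\wh\phi,t,a)&:=\sum_{|\ul w|=n,\ w_{n-1}=a}\ \max_{\omega\in[\ul w]}e^{\wh\phi^{(n)}(\omega,t)},\\
\wh P(\wh\phi)&:=\limsup_{n\to\infty}\frac1n\log\sup_{t\in X}\wh Z_n(\wh\phi,t,a).
\end{align*}
\end{definition}

\begin{definition}[$\wh\phi$-holonomies, {\cite[Definition~6.1]{BOBRH}}]
The system admits {\em $\wh\phi$-holonomies} if there is $C>0$ such that $|\wh\phi^{(n)}(\omega,t)-\wh\phi^{(n)}(\omega',t)|\leq C$ for all $n$ and $t$, whenever $\omega_i=\omega'_i$ for $0\leq i\leq n$.
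\end{definition}

Applying this with $n-1$, and setting $D_{\wh\phi}:=C+2\|\wh\phi\|_\infty$, we get
\begin{equation}\label{distortion}
|\wh\phi^{(n)}(\omega,t)-\wh\phi^{(n)}(\omega',t)|\leq D_{\wh\phi}\quad\text{if }\omega,\omega'\text{ lie in the same }n\text{-cylinder.}
\end{equation}

\begin{definition}[Sections]
An {\em $n$-section} is a non-empty subset of one leaf which has at most one point in each $n$-cylinder. We set
$$W_n:=\sup\Big\{\sum_{z\in E}e^{\wh\phi^{(n)}(z)}:\ E\text{ is an }n\text{-section}\Big\}.$$
\end{definition}

\begin{lemma}\label{leafLemma}
If the system admits $\wh\phi$-holonomies, then
$$\wh P(\wh\phi)=\limsup_{n\to\infty}\frac1n\log W_n.$$
\end{lemma}
\begin{proof}
Given $t$ and a letter $b$, choose a past $\omega^-$ which can precede $b$. The leaf $V(\omega^-,t)$ meets every cylinder which starts with $b$. By \eqref{distortion}, these cylinders contribute at most $e^{D_{\wh\phi}}W_n$ to $\wh Z_n(\wh\phi,t,a)$. Hence $\wh Z_n(\wh\phi,t,a)\leq Ne^{D_{\wh\phi}}W_n$.

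Conversely, by transitivity there is $L$ such that every admissible word can be prolonged by at most $L$ letters so as to end in $a$. Distinct words of length $n$ have distinct prolongations, so \eqref{distortion} gives
\[
W_n\leq e^{D_{\wh\phi}+L\|\wh\phi\|_\infty}\sum_{\ell=0}^{L}\sup_{t\in X}\wh Z_{n+\ell}(\wh\phi,t,a).\qedhere
\]
\end{proof}

\section{Entropy Out of Equilibrium and Normalized Potentials}

In this section we assume that $F_\omega=F_{(\omega_i)_{i\leq0}}$. Then, for $z=(\omega,t)$,
\begin{equation}\label{oneStep}
(\wh Fz)^-\quad\text{and}\quad(z^-,\omega_0)\quad\text{are continuous functions of each other.}
\end{equation}
Indeed, $((\omega_i)_{i\leq0},t)\mapsto((\omega_i)_{i\leq0},F_\omega(t))$ is a continuous bijection of a compact metric space.

\begin{definition}[Metric entropy out of equilibrium, {\cite[Definition~3.4]{BOBRH}}]
Let $\wh\eta$ be an $\wh F$-invariant Borel probability, and let $\wh\eta=\int\eta_y\,d\tau(y)$ be its disintegration over the leaves $V(y)$. Then
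$$\wh h_{\wh\eta}(\wh F):=\limsup_{n\to\infty}\frac1n\int\Ent_{\eta_y}(\wh{\mathcal C}_n)\,d\tau(y).$$
\end{definition}

\begin{definition}[Normalized potentials]
Given functions $u_b:\Sigma^-\times X\to\mathbb R$, one for each letter $b$, set
$$g_u(z):=u_{\omega_0}(z^-)-\log\sum_be^{u_b(z^-)},\qquad z=(\omega,t).$$
If all the $u_b$ are continuous, then so is $g_u$, and we call it a {\em normalized potential}.
\end{definition}

We need two facts about normalized potentials. The first is a form of Kraft's inequality.

\begin{lemma}\label{Kraft}
If $g$ is a normalized potential and $E$ is an $n$-section, then
$$\sum_{z\in E}e^{g^{(n)}(z)}\leq1.$$
\end{lemma}
\begin{proof}
Write $g=g_u$ and $E\subseteq V(y)$. On $E\cap[b]$ the function $e^g$ equals the constant $q_b:=e^{u_b(y)}/\sum_ce^{u_c(y)}$, and $\sum_bq_b=1$. This settles the case $n=1$. For $n>1$, each $\wh F(E\cap[b])$ is either empty or an $(n-1)$-section, by \eqref{oneStep}. So by induction $E\cap[b]$ contributes at most $q_b$ to the sum.
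\end{proof}

\begin{lemma}\label{dual}
For every $\wh F$-invariant Borel probability $\wh\eta$,
$$\inf\Big\{-\int g\,d\wh\eta:\ g\text{ is a normalized potential}\Big\}\leq\wh h_{\wh\eta}(\wh F).$$
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the $\sigma$-algebra generated by $z\mapsto z^-$. Iterating \eqref{oneStep} gives $\mathcal B\vee\wh{\mathcal C}_k=\wh F^{-k}\mathcal B$. By the chain rule and invariance,
$$\int\Ent_{\eta_y}(\wh{\mathcal C}_n)\,d\tau=\Ent_{\wh\eta}(\wh{\mathcal C}_n|\mathcal B)=\sum_{k=0}^{n-1}\Ent_{\wh\eta}(\wh F^{-k}\wh{\mathcal C}_1|\wh F^{-k}\mathcal B)=n\,\Ent_{\wh\eta}(\wh{\mathcal C}_1|\mathcal B).$$
Thus $\wh h_{\wh\eta}(\wh F)=-\int\log p_{\omega_0}(z^-)\,d\wh\eta$, where $p_b(y):=\eta_y([b])$.

Given $\epsilon>0$, the bounded functions $u_b:=\log(p_b+\epsilon)$ satisfy
$$g_u(z)=\log\frac{p_{\omega_0}(z^-)+\epsilon}{1+N\epsilon}\geq\log p_{\omega_0}(z^-)-N\epsilon.$$
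Choose continuous $v_b$ with $\sum_b\|u_b-v_b\|_{L^1(\tau)}\leq\epsilon$. Since $|g_u(z)-g_v(z)|\leq2\max_b|u_b(z^-)-v_b(z^-)|$, we get $-\int g_v\,d\wh\eta\leq\wh h_{\wh\eta}(\wh F)+(N+2)\epsilon$.
\end{proof}

\section{Variational Principle}

\begin{theorem}[POE variational principle]\label{VP}
In the setup of \S\ref{POESect}, suppose that $F_\omega=F_{(\omega_i)_{i\leq0}}$ and that the system admits $\wh\phi$-holonomies. Then
$$\wh P(\wh\phi)=\max\Big\{\wh h_{\wh\eta}(\wh F)+\int\wh\phi\,d\wh\eta:\ \wh\eta\text{ is an }\wh F\text{-invariant Borel probability}\Big\}.$$
\end{theorem}
\begin{proof}\text{ }

\medskip
\textbf{Step 1:} Some invariant $\wh\nu$ satisfies $\wh P(\wh\phi)\leq\wh h_{\wh\nu}(\wh F)+\int\wh\phi\,d\wh\nu$.

\medskip
Choose $n$-sections $E_n$ with $S_n:=\sum_{z\in E_n}e^{\wh\phi^{(n)}(z)}\geq W_n/2$, and define the probability measures
$$\wh\nu_n:=\sum_{z\in E_n}\frac{e^{\wh\phi^{(n)}(z)}}{S_n}\cdot\frac1n\sum_{k=0}^{n-1}\delta_{\wh F^kz}.$$
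By Lemma \ref{leafLemma} and compactness, along a subsequence $\frac1n\log S_n\to\wh P(\wh\phi)$ and $\wh\nu_n\to\wh\nu$ weak-$*$. The limit is invariant, since $\|\wh\nu_n\circ\wh F^{-1}-\wh\nu_n\|\leq2/n$.

Let $g$ be any normalized potential. By Jensen's inequality and Lemma \ref{Kraft},
\begin{equation}\label{key}
\begin{aligned}
n\int(g-\wh\phi)\,d\wh\nu_n&=\sum_{z\in E_n}\frac{e^{\wh\phi^{(n)}(z)}}{S_n}\log\frac{e^{g^{(n)}(z)}}{e^{\wh\phi^{(n)}(z)}}\\
&\leq\log\sum_{z\in E_n}\frac{e^{g^{(n)}(z)}}{S_n}\leq-\log S_n.
\end{aligned}
\end{equation}
Divide by $n$ and pass to the limit. As $g-\wh\phi$ is continuous, we obtain \eqref{testEq}. The measure $\wh\nu$ does not depend on $g$, so we may take the infimum over $g$ and apply Lemma \ref{dual}.

\medskip
\textbf{Step 2:} Every invariant $\wh\eta$ satisfies $\wh h_{\wh\eta}(\wh F)+\int\wh\phi\,d\wh\eta\leq\wh P(\wh\phi)$.

\medskip
Let $\eta_y$ be a conditional measure of $\wh\eta$, carried by $V(y)$. For each $n$-cylinder with $\eta_y([\ul w])>0$, let $z_{\ul w}$ maximize $\wh\phi^{(n)}$ on the compact set $V(y)\cap[\ul w]$. These points form an $n$-section, so by Jensen's inequality,
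$$\Ent_{\eta_y}(\wh{\mathcal C}_n)+\int\wh\phi^{(n)}d\eta_y\leq\sum_{\ul w}\eta_y([\ul w])\log\frac{e^{\wh\phi^{(n)}(z_{\ul w})}}{\eta_y([\ul w])}\leq\log W_n.$$
Integrating the left-hand side over $y$ and dividing by $n$ gives
$$\frac1n\int\Ent_{\eta_y}(\wh{\mathcal C}_n)\,d\tau+\int\wh\phi\,d\wh\eta\leq\frac1n\log W_n.$$
Take the limit superior and apply Lemma \ref{leafLemma}.
\end{proof}

\begin{remark}\text{ }
\begin{enumerate}
\item The holonomies, the transitivity, and the Markov property enter only through Lemma \ref{leafLemma}. Without them the same proof gives the theorem with $\limsup\frac1n\log W_n$ in place of $\wh P(\wh\phi)$. For the holonomies this is noted in \cite[Remark~6.4]{BOBRH}.
\item Step 1 also yields the bound of \cite[Theorem~5.1]{BOBRH}: with neither hypothesis of Theorem \ref{VP}, there is an invariant $\wh\nu$ with
$$\wh P(\wh\phi)\leq h_\nu(T)+\int\wh\phi\,d\wh\nu,$$
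where $\nu$ is the projection of $\wh\nu$ to $\Sigma$. To see this, choose $t_n$ which maximizes $\wh Z_n(\wh\phi,\cdot,a)$, and let $E_n\subseteq\Sigma\times\{t_n\}$ consist of one maximizing point for each term of that sum. Use only those $g=g_u$ for which $u$ is a function of $(\omega_{-m},\ldots,\omega_{-1})$ for some $m$. Fixing these $m$ letters and summing over $\omega_{n-1},\ldots,\omega_0$ in turn gives $\sum_{E_n}e^{g^{(n)}}\leq N^m$. So \eqref{key} holds with the extra term $m\log N$, and \eqref{testEq} follows. Now take $u_b=\log(\nu([b]\,|\,\omega_{-m},\ldots,\omega_{-1})+\epsilon)$, and let $\epsilon\to0$ and then $m\to\infty$.
\end{enumerate}
\end{remark}

\section{Azuma Inequality for Gibbs Processes}\label{GibbsSect}

\noindent\textbf{Setup:}
\begin{enumerate}
\item $\wh F$ is as in \S\ref{POESect}, and $F_\omega=F_{(\omega_i)_{i\leq0}}$. In \cite[Theorem~8.12]{BOBRH} the hypothesis is that of weak unstable holonomies. We show in Lemma \ref{weakHol} that the two are equivalent.
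\item $\mu$ is a $T$-invariant probability, and $\mu_{\omega^-}$ are its conditional measures given the past.
\item $\wh\varphi:\Sigma\times X\to\mathbb R$ is H\"older continuous. Hence $B:=\sum_{r\geq0}\var_r$ is finite, where
$$\var_r:=\sup\big\{|\wh\varphi(\omega,s)-\wh\varphi(\omega',s)|:\ s\in X,\ \omega_i=\omega'_i\text{ for all }i<r\big\}.$$
\end{enumerate}

\begin{definition}[Uniform expansion on average, {\cite[Definition~8.1]{BOBRH}}]
The measure $\mu$ is {\em uniformly $\wh\varphi$-expanding on average}, with constant $\chi>0$, if $\int\wh\varphi(\omega,s)\,d\mu_{\omega^-}(\omega)\geq\chi$ for all $\omega^-\in\Sigma^-$ and $s\in X$.
\end{definition}

\begin{theorem}[Azuma inequality]\label{AzumaThm}
If $\mu$ is uniformly $\wh\varphi$-expanding on average with constant $\chi$, then for all $\beta>0$, $n\geq1$, and $t\in X$,
$$\int e^{-\beta\wh\varphi^{(n)}(\omega,t)}d\mu(\omega)\leq e^{\beta B}e^{-n\beta(\chi-\beta B^2/2)}.$$
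\end{theorem}
\begin{proof}
Set $U_k(\omega):=\wh\varphi(T^k\omega,F^k_\omega(t))$, and let $\E_j$ be the conditional expectation given $(\omega_i)_{i<j}$. Once $(\omega_i)_{i<k}$ is given, the point $F_\omega^k(t)$ is fixed, and by invariance $T^k\omega$ has the law $\mu_{(T^k\omega)^-}$. Therefore, almost surely,
\begin{equation}\label{twoBounds}
\E_kU_k\geq\chi,\qquad\text{and}\qquad|U_k-\E_jU_k|\leq\var_{j-k}\quad\text{for }j\geq k.
\end{equation}
Define
$$\Delta_j:=\sum_{k=0}^{j}(\E_{j+1}U_k-\E_jU_k)=\E_{j+1}\sum_{k=0}^j(U_k-\E_jU_k).$$
Then $\Delta_j$ is a function of $(\omega_i)_{i\leq j}$, $\E_j\Delta_j=0$, and $|\Delta_j|\leq B$. By telescoping and \eqref{twoBounds},
\begin{equation}\label{telescope}
\sum_{j=0}^{n-1}\Delta_j=\sum_{k=0}^{n-1}(\E_nU_k-\E_kU_k)\leq\wh\varphi^{(n)}(\cdot,t)+B-n\chi.
\end{equation}
On $[-B,B]$ the function $e^{-\beta x}$ lies below its chord, and so $\E_je^{-\beta\Delta_j}\leq\cosh(\beta B)\leq e^{\beta^2B^2/2}$. Applying this for $j=n-1,\ldots,0$ in turn gives $\int e^{-\beta\sum_{j<n}\Delta_j}d\mu\leq e^{n\beta^2B^2/2}$. Together with \eqref{telescope}, this proves the theorem.
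\end{proof}

We recover \cite[Theorem~8.12]{BOBRH}, for all $\beta>0$.

\begin{cor}
Assume in addition that the system admits $\wh\varphi$-holonomies, and that $\mu$ is the Gibbs measure of a H\"older potential $\psi$ on $\Sigma$ with $P(\psi)=0$. Then
$$\wh P(\psi-\beta\wh\varphi)\leq-\beta\big(\chi-\beta B^2/2\big).$$
\end{cor}
\begin{proof}
The Gibbs property provides $C_\psi$ such that $e^{\psi^{(n)}}\leq C_\psi\,\mu([\ul w])$ on every $n$-cylinder $[\ul w]$. With \eqref{distortion} for $\wh\varphi$, this gives
$$\wh Z_n(\psi-\beta\wh\varphi,t,a)\leq C_\psi e^{\beta D_{\wh\varphi}}\int e^{-\beta\wh\varphi^{(n)}(\omega,t)}d\mu(\omega).$$
Now apply Theorem \ref{AzumaThm}.
\end{proof}

\begin{remark}\text{ }
\begin{enumerate}
\item For random diffeomorphisms $f_\omega$ of a closed manifold $M$, take $X=T^1M$ with the induced maps, and $\wh\varphi(\omega,(x,\xi))=\log|d_xf_\omega\xi|$. The integral in Theorem \ref{AzumaThm} is then $\int|d_xf^n_\omega\xi|^{-\beta}d\mu$.
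\item The maps $\omega\mapsto F^k_\omega(t)$ need not be H\"older uniformly in $k$. This does not affect the proof, since $U_k$ is only conditioned on $\sigma$-algebras which already determine $F^k_\omega(t)$.
\end{enumerate}
\end{remark}

\appendix

\section{Weak Unstable Holonomies}

Following \cite[Definition~8.10]{BOBRH}, the system admits {\em weak unstable holonomies} if
$$\epsilon_j:=\sup\Big\{d\big(F^j_{T^{-j}\omega}(t),F^j_{T^{-j}\omega'}(t)\big):\ t\in X,\ \omega_i=\omega'_i\text{ for all }i\leq-1\Big\}$$
tends to $0$ as $j\to\infty$.

\begin{lemma}\label{weakHol}
The system admits weak unstable holonomies if and only if $F_\omega=F_{(\omega_i)_{i\leq0}}$.
\end{lemma}
\begin{proof}
If $F_\omega=F_{(\omega_i)_{i\leq0}}$, then $\epsilon_j=0$ for all $j$. Conversely, assume that $\epsilon_j\to0$. Let $\omega_i=\omega_i'$ for all $i\leq0$, let $s\in X$, and set
$$t_j:=(F^j_{T^{-j}\omega})^{-1}(s),\qquad s_j:=F^j_{T^{-j}\omega'}(t_j).$$
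Then $d(s,s_j)\leq\epsilon_j$. The points $T\omega$ and $T\omega'$ also share their past, so
$$d\big(F_\omega(s),F_{\omega'}(s_j)\big)=d\big(F^{j+1}_{T^{-j}\omega}(t_j),F^{j+1}_{T^{-j}\omega'}(t_j)\big)\leq\epsilon_{j+1}.$$
Letting $j\to\infty$ gives $F_\omega(s)=F_{\omega'}(s)$.
\end{proof}

\begin{thebibliography}{BOBRH25}

\bibitem[Azu67]{Azuma}
K.~Azuma.
\newblock Weighted sums of certain dependent random variables.
\newblock {\em T\^ohoku Math. J. (2)}, 19:357--367, 1967.

\bibitem[BCMV20]{BCMV}
A.~Bi\'s, M.~Carvalho, M.~Mendes, and P.~Varandas.
\newblock A convex analysis approach to entropy functions, variational principles and equilibrium states.
\newblock arXiv:2009.07212.

\bibitem[BO26]{BO}
S.~Ben~Ovadia.
\newblock Thermodynamic formalism out of equilibrium Part II: Semi-Ruelle operator, conformal measures, and effective expansion and quasi-compactness.
\newblock arXiv:2609.12068.

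\bibitem[BOBRH25]{BOBRH}
S.~Ben~Ovadia, A.~Brown, and F.~Rodriguez-Hertz.
\newblock Thermodynamic formalism out of equilibrium Part I: Pressure out of equilibrium, and Azuma inequality and Gibbs processes.
\newblock arXiv:2505.04780.

\bibitem[CO17]{CO}
L.~Cioletti and E.~R. Oliveira.
\newblock Thermodynamic formalism for iterated function systems with weights.
\newblock arXiv:1707.01892.

\bibitem[DV75]{DV}
M.~D. Donsker and S.~R.~S. Varadhan.
\newblock Asymptotic evaluation of certain Markov process expectations for large time, I.
\newblock {\em Comm. Pure Appl. Math.}, 28:1--47, 1975.

\bibitem[Gor69]{Gordin}
M.~I. Gordin.
\newblock The central limit theorem for stationary processes.
\newblock {\em Dokl. Akad. Nauk SSSR}, 188:739--741, 1969.

\bibitem[Hoe63]{Hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

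\bibitem[HWZ17]{HWZ}
H.~Hu, W.~Wu, and Y.~Zhu.
\newblock Unstable pressure and u-equilibrium states for partially hyperbolic diffeomorphisms.
\newblock arXiv:1710.02816.

\bibitem[LM20]{LM}
A.~O. Lopes and J.~K. Mengue.
\newblock On information gain, Kullback-Leibler divergence, entropy production and the involution kernel.
\newblock arXiv:2003.02030.

\bibitem[LWZ20]{LWZ}
Z.~Li, W.~Wu, and Y.~Zhu.
\newblock Preimage pressure, stable pressure and equilibrium states.
\newblock {\em J. Differential Equations}, 269:6311--6342, 2020.

\bibitem[Mis76]{Mis}
M.~Misiurewicz.
\newblock A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space.
\newblock {\em Ast\'erisque}, 40:147--157, 1976.

\bibitem[MO14]{MO}
J.~K. Mengue and E.~R. Oliveira.
\newblock Duality results for iterated function systems with a general family of branches.
\newblock arXiv:1404.7801.

\bibitem[Rue67]{Ruelle}
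D.~Ruelle.
\newblock A variational formulation of equilibrium statistical mechanics and the Gibbs phase rule.
\newblock {\em Comm. Math. Phys.}, 5:324--329, 1967.

\bibitem[Wal75]{Walters}
P.~Walters.
\newblock A variational principle for the pressure of continuous transformations.
\newblock {\em Amer. J. Math.}, 97(4):937--971, 1975.

\bibitem[WZ21]{WZ}
W.~Wu and Y.~Zhu.
\newblock On preimage entropy, folding entropy and stable entropy.
\newblock {\em Ergodic Theory Dynam. Systems}, 41:1217--1249, 2021.

\end{thebibliography}

\end{document}
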